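# No Mixed Memories in Analog Associative Networks with Infinitely Divisible Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a threshold-linear autoassociative network storing exponential, gamma or lognormal patterns, or others from a broad infinitely divisible class, has no mixed memories of any order, symmetric or not. At small extensive load $\alpha$, every attractor with an overlap above $C\sqrt\alpha$ is the unique retrieval state of one pattern. With a fixed number $p$ of patterns there are exactly $p+1$ attractors. Ternary coding, previously reported to be free of mixtures, has stable mixtures of every order at high gain.

## I. INTRODUCTION

Recurrent cortical circuits are commonly modelled as autoassociative networks, in which Hebbian learning turns each stored pattern of activity into an attractor. Learning may also create attractors that were never stored. The most troublesome are mixtures, which resemble several memories at once and can capture an ambiguous cue. Can a network be guaranteed to have none? And if it has none, which memory does an ambiguous cue retrieve?

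In the binary Hopfield model, Amit, Gutfreund and Sompolinsky found that odd mixtures can be stable [1]. Newman proved that energy barriers survive at extensive load [2], and Gayrard has recently constructed large families of asymmetric mixed memories [3]. Analog units smooth the landscape. They reduce the number of spin glass minima [4], and threshold-linear units [5] restrict the spin glass phase severely [6]. Symmetric mixtures are also unstable in networks of vector spins, at vanishing load [7].

The closest work to ours is that of Roudi and Treves [8]. They examined the replica-symmetric equations of a threshold-linear network for symmetric 2- and 3-mixtures, and ran simulations. They found stable mixtures with binary patterns and none with ternary or exponential patterns, and concluded that non-binary coding removes them. This left open higher orders, unequal overlaps, other codes, and a proof for the network itself. We know of no later work that settles these points.

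Here we show that *infinite divisibility* of the code removes mixtures, and that being non-binary does not suffice. For infinitely divisible codes we list all mean field solutions, with their stability and basins (Theorem 1). Our main result, Theorem 2, excludes mixtures from the actual $N$-unit network at small extensive load, without replicas or any ansatz. Theorem 3 constructs stable ternary mixtures. Within the replica-symmetric equations, the exclusion extends to every load and to diluted networks.

Several ingredients are borrowed. The integration by parts formula for infinitely divisible laws is known [9], and the stability test is a form of the permitted-set criterion [10]. The mechanism resembles the "hidden convexity" that isolates basis directions in independent component analysis [11]. Passing from an averaged landscape to a random one by uniform estimates is a strategy used in [12,13].

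## II. THRESHOLD-LINEAR MODEL

We use the model of [5,8]. The pattern entries $\eta_i^\mu\ge0$, with $i\le N$ and $\mu\le p$, are independent and identically distributed, with mean $a$ and variance $a^2T_0$. Let $\xi_i^\mu=(\eta_i^\mu-a)/(a\sqrt{T_0})$ be the standardized entries and $\xi_i\in\mathbb R^p$ the vector of unit $i$. The weights are $J_{ij}=T_0\,\xi_i\cdot\xi_j/N$ for $i\ne j$. Steady states obey
$$V_i=g\Big[\sum_{j\ne i}J_{ij}V_j+b-T_{thr}\Big]_+ ,$$
where the gain $g$ is fixed and the uniform input $b$ holds the mean activity constant. We measure rates in units of that mean, and define
$$m=\frac1N\sum_i\xi_iV_i,\qquad \gamma=gT_0,\qquad \frac1{\gamma_i}=\frac1\gamma+\frac{|\xi_i|^2}{N}.$$
The components $m_\mu$ are the overlaps, and $\gamma_i$ accounts for the absence of self-coupling. Up to a constant factor, the energy is
$$E(V)=\frac1{2N}\sum_i\frac{V_i^2}{\gamma_i}-\frac{|m|^2}2,\qquad V_i\ge0,\quad \frac1N\sum_iV_i=1. \tag{1}$$

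An *attractor* is a local minimum of (1), strict or not. If $b$ is instead a given function of the mean activity, a nonzero local minimum is still a local minimum at its own mean activity. Our exclusion results therefore hold for any such inhibition. We assume $\gamma>1$ throughout, since for $\gamma<1$ and small load $E$ is convex.

Put $w=(b-T_{thr})/T_0$, $\theta=(w,m)$, $X=(1,\xi)$ and $h=\theta\cdot X$. For $A\subset\mathbb R^p$ define
$$M_N(A)=\frac1N\sum_i\gamma_iX_iX_i^{\top}1_A(\xi_i),\qquad M(A)=\gamma\langle XX^{\top}1_A\rangle ,$$
where $\langle\cdot\rangle$ and $P$ denote average and probability over the pattern distribution. A steady state has $V_i=\gamma_i[h_i]_+$, with
$$M_N(A)\,\theta=(1,m),\qquad A=\{h>0\}. \tag{2}$$

Stability is decided by the Schur complement $K_N$, defined by $u\cdot K_Nu=\min_{u_0}(u_0,u)\cdot M_N(u_0,u)$. The same operation on $M$ gives $K(A)=\gamma P(A)\,\mathrm{Cov}(\xi\,|\,A)$. We have
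$$\text{attractor}\ \Rightarrow\ K_N(\{h>0\})\le I,\qquad\quad \text{(2) and }K_N(\{h\ge0\})<I\ \Rightarrow\ \text{strict local minimum}. \tag{3}$$

For the first implication, perturb by $\delta V_i=\gamma_i(u_0+u\cdot\xi_i)1_A(\xi_i)$ with the minimizing $u_0$. This preserves the mean, and the second variation is $u\cdot K_Nu-|K_Nu|^2$, which must be non-negative.

For the second, take any $\delta V$ of zero mean supported on $\{h\ge0\}$. The Cauchy–Schwarz inequality gives $|\delta m|^2\le\|K_N\|\,N^{-1}\sum_i\delta V_i^2/\gamma_i$, so the second variation is positive. Activating any other unit raises $E$ at first order.

## III. MEAN FIELD SOLUTIONS AND THEIR STABILITY

A law is infinitely divisible if, for every $k$, it is the law of a sum of $k$ independent, identically distributed terms. We call a code *admissible* if

1. $\eta\ge0$ is infinitely divisible and not constant;
2. its law is a density plus, possibly, an atom at zero;
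3. $\langle\eta^q\rangle<\infty$ for some $q>4$.

The Lévy–Khintchine formula then reads $\ln\langle e^{ik\xi}\rangle=\int(e^{iku}-1-iku)\Lambda(du)$. The measure $\Lambda$ lives on $(0,\infty)$, has $\int u^2\Lambda(du)=1$, and has finite moments of orders 1 to 4. By condition 2 it is not a single atom. Differentiating in $k$ gives the identity [9]
$$\langle\xi F(\xi)\rangle=\int u\,\Lambda(du)\,\langle F(\xi+u)-F(\xi)\rangle \tag{4}$$
for exponentials, and hence for bounded or Lipschitz $F$.

Let $Y$ have law $u^2\Lambda(du)$, and let $U=\tau Y$ with $\tau$ independent and uniform on $(0,1)$. The density of $U$ is positive on $(0,y_*)$, where $y_*\le\infty$ is the top of the support of $\Lambda$. Define
$$G(y)=P(h+y>0),\qquad \chi(s)=\gamma\langle G(sU)\rangle,\qquad D(s)=\gamma\langle G(sY)\rangle .$$
Applying (4) once to $\xi^\mu$ gives
$$\gamma\langle\xi^\mu[h]_+\rangle=m_\mu\,\chi(m_\mu). \tag{5}$$
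The point of (5) is that the *same* non-decreasing function $\chi$ appears for every pattern. Applying (4) twice gives, for $A=\{h>0\}$,
$$K_{\mu\nu}=\delta_{\mu\nu}D(m_\mu)+\gamma Q(m_\mu,m_\nu)-\gamma\frac{B(m_\mu)B(m_\nu)}{G(0)}, \tag{6}$$
where
$$B(s)=\int u\,[G(su)-G(0)]\,\Lambda(du),$$
$$Q(s,s')=\iint uu'\,[G(su+s'u')-G(su)-G(s'u')+G(0)]\,\Lambda(du)\Lambda(du').$$
The last term of (6) is the response of the inhibition.

**Lemma 1.** Let $h=s\xi+h'$, with $\xi$ admissible, $s\ne0$ and $h'$ independent of $\xi$. Suppose $\chi(s)=1$.

- If $s>0$, then $\chi(s')<1$ for all $s'<s$, and $D(s)>1$.
- If $s<0$, then $\chi(s')>1$ for all $s'>s$, and $D(s)<1$.

*Proof.* In (4) take a bounded continuous $F\ge0$ that vanishes exactly on the support of $\xi$. It follows that this support is mapped into itself by adding any $y\in\operatorname{supp}\Lambda$. Fix such a $y$ with $0<y<y_*$. The support of $h$ is then mapped into itself by adding $sy$.

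Let $s>0$. Since $P(h+sU>0)=1/\gamma<1$, the support of $h$ has a negative point. Repeated steps of $sy$ lead from it to a point of $[-sy,0)$. So with positive probability $h=-sv$ for some $v\in(0,y_*)$.

Given such a $v$, the values of $U$ slightly above $v$ satisfy $h+sU>0\ge h+s'U$. The event $\tau Y<v<Y$ gives $h+sY>0>h+sU$. Both events have positive probability, so the inequalities $\chi(s')\le\chi(s)\le D(s)$ are strict.

For $s<0$, the support of $h$ has a positive point, since $1/\gamma>0$. Stepping down shows that, with positive probability, $h=|s|v$ for some $v\in(0,y_*)$. The same two events give the reversed inequalities. ∎

For fixed $p$ and $N\to\infty$, Eq. (2) becomes $M(A)\theta=(1,m)$, that is,
$$\gamma\langle[h]_+\rangle=1,\qquad m_\mu[\chi(m_\mu)-1]=0. \tag{7}$$
These are the critical points of the free energy
$$f(m)=\tfrac12|m|^2-\min_w\big\{\tfrac\gamma2\langle[h]_+^2\rangle-w\big\},$$
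whose Hessian is $I-K(A)$ when $P(h=0)=0$. The solution $m=0$ has $K=\gamma I$ and is unstable.

In any other solution, Lemma 1 forces all nonzero overlaps to share one value $s$. If there are $n$ of them, write $h=|m|(Z-t)$ with $Z=\pm(\xi^1+\dots+\xi^n)/\sqrt n$. Then (7) reduces to
$$\gamma\langle Z[Z-t]_+\rangle=1,\qquad \gamma|m|\langle[Z-t]_+\rangle=1. \tag{8}$$
As $t$ crosses the range of $Z$, the function $\langle Z[Z-t]_+\rangle$ falls from 1 to 0, with derivative $-\langle Z1_{Z>t}\rangle<0$. So (8) has exactly one solution for each $n$ and each sign. Its $t$ is interior to the range, while an atom of $Z$ can only lie at an end. Hence $P(h=0)=0$.

By (6) and (8), the Hessian has three kinds of eigenvalue.

1. Along $m$: $\lambda_1=1-\gamma\langle Z^21_A\rangle+\gamma\langle Z1_A\rangle^2/P(A)=\gamma\langle Z1_A\rangle\langle[Z-t]_+\rangle/P(A)>0$.
2. Along differences of condensed overlaps, with degeneracy $n-1$: $\lambda_2=1-D(s)$.
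3. Along the other patterns, with degeneracy $p-n$: $\lambda_3=1-\chi(0)$.

Lemma 1 gives $\lambda_2<0<\lambda_3$ for $s>0$, and $\lambda_3<0<\lambda_2$ for $s<0$.

We can also find the basins. The rate dynamics $\dot V=-V+\gamma[h]_+$, with $w$ fixed by $\gamma\langle[h]_+\rangle=1$, gives
$$\dot m_\mu=-\partial_\mu f=m_\mu[\chi(m_\mu)-1]. \tag{9}$$
The gradient of $f$ is Lipschitz. Taking $w=-T|m|$ with $T$ large shows that $f\ge|m|^2/4-T|m|$. Since there are finitely many critical points, every trajectory converges to one of them. No nonzero trajectory converges to $0$, near which $\chi(m_\mu)\to\gamma>1$.

The hyperplanes $m_\mu=0$ and $m_\mu=m_\nu$ are invariant, so the signs and the ordering of the overlaps are preserved. If $m_1$ is positive and strictly the largest, then for every nonzero $m_\nu$
$$\frac d{dt}\ln\Big|\frac{m_\nu}{m_1}\Big|=\chi(m_\nu)-\chi(m_1)\le0 .$$
The limit therefore has $m_1>0$ and $m_\nu<m_1$ for $\nu\neq1$. Its nonzero overlaps are equal, so it is the state with $n=1$. If all overlaps start negative, none can tend to zero, because $\chi(0)>1$ at the limit. We have proved the following.

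**Theorem 1.** For an admissible code and $\gamma>1$, the solutions of (7) are $m=0$ and, for each nonempty set of $n$ patterns, one positive and one negative state with equal overlaps. A positive state has $n-1$ unstable directions, and a negative state has $p-n$. There are thus exactly $p+1$ local minima: the $p$ *retrieval states*, and one *anticorrelated state* with equal negative overlaps with all patterns.

Under (9), pattern $\mu$ is retrieved if and only if $m_\mu$ is initially positive and larger than every other overlap. The open negative orthant flows to the anticorrelated state.

In the anticorrelated state, the active units are those with the least total activity in the stored patterns. Its overlaps are of order $p^{-1/2}$.

## IV. DIFFERENT CODING SCHEMES

The exponential code of [8] has the law $4ae^{-2\eta}+(1-2a)\delta(\eta)$, with $0<a\le1/2$. Its Laplace transform is
$$\frac{2+(1-2a)k}{2+k}=\exp\Big[-\int_0^\infty(1-e^{-ku})\,\frac{e^{-2u}-e^{-2u/(1-2a)}}{u}\,du\Big],$$
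where the second exponential in the numerator is absent for $a=1/2$. The Lévy density is positive, so this code is admissible at every sparseness.

Gamma and lognormal codes are also admissible [14]. So is any mixture of exponential laws, with or without an atom at zero, that satisfies the moment condition [14].

Binary and ternary codes are not infinitely divisible, and they behave differently. Consider any code with finitely many values. Let the largest value $\eta_{\max}$ have probability $\omega$, and let the next value be $\eta_{\max}-\Delta$. Write $\xi_{\max}$ and $\Delta_\xi$ for the standardized quantities.

Let $A$ be the set on which patterns $1,\dots,n$ all take their largest value, and put
$$m_1=\dots=m_n=\xi_{\max},\qquad w=\frac1{\gamma\omega^n}-n\xi_{\max}^2 ,$$
with all other overlaps zero. On $A$ we have $\gamma h=\omega^{-n}$. Off $A$ we have $h\le1/(\gamma\omega^n)-\xi_{\max}\Delta_\xi$. If this bound is negative, then $M(A)\theta=(1,m)$ holds and $P(h=0)=0$.

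The $n$ condensed patterns are constant on $A$. Hence $K(A)$ vanishes on their directions and equals $\gamma\omega^n$ on the others. The mixture therefore exists and is strictly stable when
$$\frac{a^2}{(\eta_{\max}-a)\Delta}<g\,\omega^n<\frac1{T_0}. \tag{10}$$
This window is nonempty when $(\eta_{\max}-a)\Delta>\mathrm{Var}\,\eta$.

The binary code meets that condition for every $a$. So does the ternary code of [8], which takes the values $3/2,\ 1/2,\ 0$ with probabilities $a/3,\ a,\ 1-4a/3$, because $3/2-a>a(1-a)$. At $a=1/2$, ternary 2-mixtures are stable for $9<g<36$, and 3-mixtures for $54<g<216$.

These states were not reported in [8]. They need a high gain, and the Hessian written there does not include the response of the inhibition. That paper also mentions regulating the second moment of the rates. We do not impose this extra constraint, which these very sparse states would violate.

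## V. EXTENSIVE LOAD

We now return to the network (1) and let $p$ grow with $N$. Put
$$d=\max(p,\lceil\sqrt N\rceil),\qquad \delta=\sqrt{d/N},$$
so that $\delta=\sqrt\alpha$ when $p=\alpha N$ and $N$ is large. Positive constants $c,C$ may change from line to line and never depend on $N$ or $p$.

**Theorem 2.** Fix an admissible code and $\gamma>1$. There are $\alpha_0>0$ and $C$ such that, for $1\le p\le\alpha_0N$, the following hold with probability tending to one as $N\to\infty$.

(a) For each $\mu$ there is a strict local minimum $V^\mu$ whose $\theta$ lies within $C\delta$ of the mean field retrieval state of pattern $\mu$.

(b) Every attractor other than $V^1,\dots,V^p$ satisfies
$$-C\big(\delta^{1/2}+p^{-1/2}\big)\le m_\nu\le C\delta\qquad\text{for all }\nu .$$

(c) If $p$ is fixed, there are exactly $p+1$ attractors.

The proof uses one probabilistic estimate, and everything after it is deterministic.

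**Lemma 2.** Suppose $\langle|\xi^\mu|^q\rangle<\infty$ for some $q>4$, and let $d/N$ be at most a small constant. With probability tending to one,
$$\|M_N(A)-M(A)\|\le C\delta \tag{11}$$
simultaneously for $A=\mathbb R^p$ and all open or closed half-spaces $A$.

*Proof.* By adding patterns and passing to submatrices, we may work with $d$ patterns. The Marcinkiewicz–Zygmund inequality gives $\langle|u\cdot X|^q\rangle\le C$ for unit vectors $u$. It also gives $\langle\,\big||\xi|^2-d\big|^{q/2}\rangle\le Cd^{q/4}$, so that $P(|\xi|^2>d+\sqrt{dN})\le CN^{-q/4}$. By a union bound, $\max_i|\xi_i|^2/N\le2\delta$ with probability tending to one. Thus $|\gamma_i-\gamma|\le C\delta$, and it suffices to prove (11) with $\gamma_i$ replaced by $\gamma$.

We use two published bounds.

- For $N\ge2k$ independent copies of a centered isotropic vector in $\mathbb R^k$, whose unit marginals have bounded $q$-th moments with $q>4$, we have $\|N^{-1}\sum_iX_iX_i^\top-I\|\le C(\max_i|X_i|^2/N+\sqrt{k/N})$ with probability at least $1-1/k$ [15, Corollary 2].
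- For a class of sets with VC dimension at most $v$ and probabilities at most $\beta\le1$, the empirical measure $P_N$ satisfies $\mathbb E\sup|P_N-P|\le C(\sqrt{v\beta\ell/N}+v\ell/N)$, where $\ell=\ln(e/\beta)$ [16].

Apply the first bound to $X$ multiplied by an independent random sign. This proves (11) for the whole space.

Now let $F_u=(u\cdot X)^2$ for unit $u$, set $R=\delta^{-2/(q-2)}$, and define
$$W=\sup_{u,A}\big|(P_N-P)[\min(F_u,R)1_A]\big|\le\int_0^R\sup_{u,A}\big|(P_N-P)(\{F_u>y\}\cap A)\big|\,dy .$$
The sets on the right are built from three half-spaces, so their VC dimension is at most $Cd$. Their probabilities are at most $\beta=\min(1,Cy^{-q/2})$. Since $q>4$, the function $\sqrt{\beta\ell}$ is integrable in $y$, and the second bound gives
$$\mathbb EW\le C\delta+C\delta^2R\ln(eR)\le C\delta .$$

Changing one $X_i$ changes $W$ by at most $R/N$, so $\mathrm{Var}\,W\le R^2/N$ by the Efron–Stein inequality. This is $o(\delta^2)$, because $R^2\le N^{1/(q-2)}=o(d)$. Hence $W\le C\delta$ with probability tending to one.

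It remains to bound the part above $R$. We have $\langle[F_u-R]_+\rangle\le CR^{1-q/2}=C\delta$. Also $P_N[F_u-R]_+=P_NF_u-P_N\min(F_u,R)\le C\delta$, by the two estimates for the whole space. These bounds persist after multiplication by $1_A$. Taking the supremum over $u$ proves (11). ∎

From now on we assume (11) and take $\delta$ small. We will also use
$$\|M(A)-M(A')\|\le C\,P(A\triangle A')^{1/2}, \tag{12}$$
which follows from the bounded fourth moments. Similar bounds hold for the Schur complements whenever $P(A)\ge c$.

**Lemma 3.** Let $\theta^*$ solve $M(A^*)\theta^*=(1,m^*)$, where $A^*=\{h^*>0\}$ and $h^*$ involves a fixed number of patterns. Suppose $P(h^*=0)=0$ and $K(A^*)\le(1-\lambda)I$, with $\lambda>0$ independent of $p$. There is $\rho>0$, independent of $p$, such that for small $\delta$ Eq. (2) has exactly one solution with $|\theta-\theta^*|\le\rho$. It lies within $C\delta$ of $\theta^*$ and is a strict local minimum.

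*Proof.* If $|\theta-\theta^*|\le\rho$, Chebyshev's inequality shows that $\{h>0\}$ and $\{h\ge0\}$ each differ from $A^*$ on a set of probability at most $P(|h^*|\le\sqrt\rho)+\rho$. By (11) and (12), the corresponding matrices $M_N$ are as close to $M(A^*)$ as we wish, once $\rho$ and $\delta$ are small.

The matrix $H=M(A^*)-\mathrm{diag}(0,I)$ has a bounded inverse, since its corner entry is $\gamma P(A^*)>0$ and its Schur complement is at most $-\lambda I$. The map $\Phi(\theta)=M_N(\{h>0\})\theta-(1,m)$ is continuous and piecewise linear, with slopes $M_N(\{h>0\})-\mathrm{diag}(0,I)$.

Therefore $\theta\mapsto\theta-H^{-1}\Phi(\theta)$ has Lipschitz constant at most $1/2$ on the ball. By (11) it moves $\theta^*$ by at most $C\delta$. It thus has a unique fixed point in the ball, within $C\delta$ of $\theta^*$. There $K_N(\{h\ge0\})<I$, and (3) applies. ∎

Theorem 1 and Lemma 3 give part (a). For the other parts, consider an arbitrary attractor.

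**Step 1: approximate mean field equations.** We have $m\neq0$, since otherwise all units are active and $K_N=\gamma I+O(\delta)$, contrary to (3). Write $\hat m=m/|m|$, $Z=\hat m\cdot\xi$ and $h=|m|(Z-t)$. In what follows $G,\chi,D$ refer to the field $Z-t$.

Equation (2) implies $1=N^{-1}\sum_i\gamma_iZ_i[Z_i-t]_+$. For $t\ge0$, the right side is at most
$$\gamma\langle Z^21_A\rangle+C\delta\le CP(A)^{1/2}+C\delta .$$
So $P(A)\ge c$, and $t\le C$ by Chebyshev's inequality. For $t<0$ we have $P(A)\ge P(Z>0)\ge c$, because $Z$ has zero mean, unit variance and bounded fourth moment. In both cases (3) and (11) give
$$K(A)\le(1+C\delta)I. \tag{13}$$
For $t<0$, (12) gives $\|K(A)-\gamma I\|\le C/|t|$. Together with (13), this shows that $|t|\le C$.

Dividing (2) by $|m|$ and using (5) and (11), we obtain
$$\sum_\mu\hat m_\mu^2\,[\chi(\hat m_\mu)-1]^2\le C\delta^2,\qquad \Big|\gamma\langle[Z-t]_+\rangle-\frac1{|m|}\Big|\le C\delta. \tag{14}$$
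In particular $\gamma\langle Z[Z-t]_+\rangle=\sum_\mu\hat m_\mu^2\chi(\hat m_\mu)\ge1/2$. Hölder's inequality and the bounded fourth moment then give $\langle[Z-t]_+\rangle\ge c$. Hence $c\le|m|\le C$.

Let $r=\max_\mu|\hat m_\mu|$. We distinguish two cases, separated by a small constant $r_0$.

**Step 2: activity spread over many patterns, $r\le r_0$.** Since the code has a density component, $|\langle e^{ik\xi^\mu}\rangle|\le e^{-c\min(k^2,1)}$. Therefore
$$|\langle e^{ikZ}\rangle|\le e^{-c\min(k^2,\,r^{-2})}.$$
Let $z$ be an independent standard Gaussian. The characteristic function of $Z+r^2z$ is bounded by $e^{-ck^2}+e^{-c/r^2}e^{-r^4k^2/2}$. By Fourier inversion, its density is bounded and has a bounded derivative. By the central limit theorem, this density tends uniformly to the Gaussian one as $r\to0$. For $r_0$ small, its value $\kappa_0$ at $t$ is thus at least $c$.

The bounded density also gives $P(Z\in\mathcal I)\le C(|\mathcal I|+r^2)$ for every interval $\mathcal I$. So the distribution functions of $Z$ and $Z+r^2z$ differ by $O(r^2)$, and
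$$G(y)=G(0)+\kappa_0y+O(y^2+r^2).$$

Put $\kappa=\gamma\kappa_0\langle U\rangle\ge c$, and note that $\langle Y\rangle=2\langle U\rangle$. For $|s|\le r$ we get $B(s)=O(r)$. We also get $Q(s,s)=O(r^2)$, because its linear terms cancel. Using (6),
$$\chi(\hat m_\mu)=\chi(0)+\kappa\hat m_\mu+O(r^2),\qquad K_{\mu\mu}=\chi(0)+2\kappa\hat m_\mu+O(r^2). \tag{15}$$

The factor 2 in (15) is what limits the overlaps. Let $s=\max_\mu\hat m_\mu$. Monotonicity of $\chi$ and (14) give $\chi(s)\ge1-C\delta$. Combining this with (13) and (15),
$$\chi(0)+\kappa s\ge1-C(\delta+r^2),\qquad \chi(0)+2\kappa s\le1+C(\delta+r^2). \tag{16}$$
Hence $s\le C(\delta+r^2)$. If $s=r$, this gives $r\le C\delta$ for $r_0$ small, and (b) holds.

Otherwise some $\hat m_\nu$ equals $-r$. Then (14) and (15) give
$$\chi(0)-\kappa r\ge1-C(\delta/r+r^2).$$
Subtracting this from the second inequality of (16) yields $\kappa(r+2s)\le C(\delta/r+r^2)$. There are two possibilities.

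- If $s\ge0$, then $r^2\le C\delta$, and so $s\le C\delta$.
- If $s<0$, then $|s|\le p^{-1/2}$, and so $r\le C(\delta^{1/2}+p^{-1/2})$.

Since $|m|\le C$, the bounds in (b) hold in both cases.

**Step 3: a macroscopic overlap, $r\ge r_0$.** We claim that for each $\rho>0$ and all sufficiently small $\delta$, the vector $\theta$ is within $\rho$ of a retrieval state, or else $p\le r_0^{-2}$ and $\theta$ is within $\rho$ of the anticorrelated state.

If the claim fails, there is a sequence of counterexamples with $\delta\to0$, along which $p$ may vary. Order the $\hat m_\mu$ by decreasing modulus and pad with zeros. Along a subsequence, $t\to t_\infty$ and $\hat m_\mu\to s_\mu$ for each $\mu$, with $s_1\neq0$. Lindeberg's theorem, applied to the small terms, gives convergence in law:
$$Z\to Z_\infty=\sum_\mu s_\mu\xi^\mu+\sigma z,\qquad \sigma^2=1-\sum_\mu s_\mu^2 .$$

Let $\chi_\infty$ be the function associated with $Z_\infty-t_\infty$. If $s_\mu\ne0$, then $Z_\infty+s_\mu U$ has no atoms, so (14) implies $\chi_\infty(s_\mu)=1$. By Lemma 1, all nonzero $s_\mu$ are equal. Their number $n$ is thus at most $r_0^{-2}$, and the remaining $\hat m_\mu$ tend to zero uniformly.

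Suppose $\sigma>0$. Then $Z_\infty$ has no atoms, so $\chi(\hat m_\mu)\to\chi_\infty(0)$ uniformly over $\mu>n$. These overlaps carry total weight $\sigma^2$ in the limit, so (14) forces $\chi_\infty(0)=1$. This contradicts Lemma 1.

Hence $\sigma=0$, and $\hat m$ converges in Euclidean norm. By (14), $\theta$ converges to one of the solutions of (8). That solution has no atom at threshold, so (12) and (13) give $K(A_\infty)\le(1+o(1))I$. This excludes a positive state with $n\ge2$, which has $\lambda_2<0$. It also excludes a negative state with $p>n$, which has $\lambda_3<0$. Only the states named in the claim remain, and the claim follows.

Choose $\rho$ as in Lemma 3, and small enough for the finitely many anticorrelated states with $p\le r_0^{-2}$. An attractor near a retrieval state is then one of the $V^\mu$. An attractor near the anticorrelated state has negative, bounded overlaps and bounded $p$, so it satisfies (b). This completes the proof of (b).

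For fixed $p$ we always have $r\ge p^{-1/2}$, while $\delta\to0$. Step 3 therefore applies to every attractor, with $r_0=p^{-1/2}$. Lemma 3 gives exactly one attractor near each of the $p+1$ mean field minima, which proves (c). ∎

Lemmas 2 and 3 do not use infinite divisibility. Applied to the states of Section IV, they give the opposite conclusion for those codes.

**Theorem 3.** Fix $n\ge2$, a code with finitely many values, and a gain in the window (10). For the binary and ternary codes, this window is nonempty for every $a$ and $n$. There is $\alpha_0>0$ such that, for $n\le p\le\alpha_0N$, with probability tending to one, each of the $\binom pn$ sets of $n$ patterns has a mixed attractor. Its overlaps with those patterns are $\xi_{\max}+O(\delta)$.

## VI. DILUTED CASE

At arbitrary load, the replica-symmetric equations of the fully connected network and the mean field equations of the highly diluted network share one form [5,8]:
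$$m_\mu=\langle\xi^\mu\varphi(h)\rangle,\qquad h=w+m\cdot\xi+\sigma z,\qquad\sigma>0. \tag{17}$$
Here $\varphi$ is threshold-linear with an effective gain. The load and the connectivity only determine $w$, $\sigma$ and that gain. We take these equations as given, and our argument does not depend on the values of the three parameters.

In fact, let $\varphi$ be any convex, Lipschitz, non-affine function. Let the code be any non-constant, non-negative infinitely divisible law with finite variance, which now includes Poisson and negative binomial spike counts. Because of the Gaussian noise, $\mathcal G(y)=\langle\varphi'(h+y)\rangle$ is strictly increasing. By (4), Eq. (17) reads
$$m_\mu=m_\mu\langle\mathcal G(m_\mu U)\rangle .$$
All nonzero overlaps therefore share one value $s$, with $\langle\mathcal G(sU)\rangle=1$.

The computation leading to (6) gives
$$\lambda_2=1-\langle\mathcal G(sY)\rangle,\qquad \lambda_3=1-\mathcal G(0).$$
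The corresponding directions do not couple to $w$, $\sigma$ or the gain at first order. For $\lambda_2$ this follows from exchange symmetry, and for $\lambda_3$ from independence.

Since $0<U<Y$, we have $\lambda_2<0$ when $s>0$, and $\lambda_3<0$ when $s<0$. Thus, at every load and for both connectivities, a stable solution of (17) has at most one nonzero overlap, and that overlap is positive.

## VII. CONCLUSION

With an admissible code, mixed memories are absent at every order and for every ratio of overlaps. This holds for the network itself, with a number of patterns proportional to its size. At fixed $p$, the mean field dynamics resolves an ambiguous cue in favour of the pattern it most resembles. The class covers the exponential code of [8] and the lognormal laws often fitted to cortical firing rates [17]. Graded activity alone gives no such guarantee, as the ternary code shows.

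The results have limits. The constant $\alpha_0$ is small and not explicit, and beyond it we rely on Eq. (17). Theorem 2 does not exclude spin glass attractors at extensive load, although it shows that they cannot appreciably resemble any memory. Finally, infinite divisibility is a sufficient condition, and we have not characterized all codes that are free of mixtures.
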